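\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cn}{\mathcal C_n}
\newcommand{\cK}{\mathcal K}
\newcommand{\VAR}{\mathcal{VAR}}
\DeclareMathOperator{\vt}{vc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

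\begin{document}
\title[Toric manifolds over a cube with one vertex cut]{A short proof of the classification of toric manifolds over a cube with one vertex cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12; Secondary 14M25, 13P15}
\keywords{toric manifold, cohomological rigidity, resultant, Oda's $3$-fold}

\begin{abstract}
Hasui, Kuwata, Masuda and Park classified the toric manifolds whose orbit space is an $n$-cube with one vertex cut, $n\ge3$. Each such manifold has an integer invariant, its determinant. The cohomology ring determines this integer, and the integer determines the diffeomorphism type unless it equals one. We give a short proof of this theorem and of the accompanying classification as varieties, including projectivity. The main observation is that the determinant is the resultant of $n$ quadratic relations which can be read off from the cohomology ring.
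\end{abstract}
\maketitle

\section{Introduction}

By a \emph{toric manifold} we mean a complete nonsingular complex toric variety. One of complex dimension $n$ is said to be \emph{over} a simple polytope $P$ if its orbit space under $(S^1)^n$ and $P$ are homeomorphic as manifolds with corners. Masuda and Suh \cite{MS} asked whether the integral cohomology ring of a toric manifold determines its diffeomorphism type. Fu, Gong, Ivanov and Li \cite{FGIL} have recently given counterexamples for every $n\ge4$. On the other hand, Choi, Hwang and Jang \cite{CHJ} showed that the answer is yes for \emph{Bott manifolds}, which are the toric manifolds over the cube $I^n$.

Cutting one vertex off $I^n$ gives a polytope $\vt(I^n)$. The toric manifolds over it include the blow-ups of Bott manifolds at a fixed point, and also Oda's non-projective $3$-fold. They were classified by Hasui, Kuwata, Masuda and Park \cite{HKMP}. The aim of this paper is to prove both main theorems of \cite{HKMP} more simply.

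We need some notation for the statements. Fix $n\ge3$ and put $[m]=\{1,\dots,m\}$. The simplicial complex $\Cn$ dual to $\vt(I^n)$ has vertex set $[2n+1]$ and minimal non-faces
\[
\{i,n+i\},\quad \{i,2n+1\}\quad(i\in[n]),\qquad \{n+1,\dots,2n\}.
\]
For a toric manifold $X$ over $\vt(I^n)$, let $\bv_1,\dots,\bv_{2n+1}$ be the primitive edge vectors of its fan. The first $n$ of them are a basis of the lattice, so
\begin{equation}\label{eq:Ab}
(\bv_{n+1},\dots,\bv_{2n})=-(\bv_1,\dots,\bv_n)A,\qquad \bv_{2n+1}=-(\bv_1,\dots,\bv_n)\bb
\end{equation}
for an integer matrix $A=A_X$ and an integer vector $\bb$. We call $\det A_X$ the \emph{determinant} of $X$.

\begin{theo}[{\cite[Theorem 1.1]{HKMP}}]\label{theo:1}
Every integer is the determinant of some toric manifold over $\vt(I^n)$. For toric manifolds $X$ and $X'$ over $\vt(I^n)$, consider the conditions
\begin{enumerate}
\item $X$ is diffeomorphic to $X'$;
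\item $H^*(X;\Z)\cong H^*(X';\Z)$ as graded rings;
\item $\det A_X=\det A_{X'}$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and all three are equivalent if $\det A_X\ne1$.
\end{theo}

\begin{theo}[{\cite[Theorem 1.2]{HKMP}}]\label{theo:2}
Write $\VAR^n(q)$ for the set of toric manifolds over $\vt(I^n)$ of determinant $q$, taken up to isomorphism of varieties.
\begin{enumerate}
\item If $q\ne0,1,2$, then $\VAR^n(q)$ has exactly one element.
\item $\VAR^n(0)$ is in bijection with the integer sequences of length $n$ and sum $1$, modulo rotation.
\item Isomorphic varieties of determinant $1$ have isomorphic underlying Bott manifolds, the latter being obtained by deleting $\bv_{2n+1}$ from the fan.
\item $\VAR^n(2)$ is in bijection with the sequences in $\{\pm1\}^n$ in which $1$ occurs an odd number of times, modulo rotation.
\end{enumerate}
For $q\neq 2$ every element of $\VAR^n(q)$ is projective. Exactly one element of $\VAR^n(2)$ is projective.
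\end{theo}

The only earlier proof known to us is the one in \cite{HKMP}. We use none of its results, and we simplify it in four places.

\begin{itemize}
\item The implication $(2)\Rightarrow(3)$ is obtained in \cite[Sections 4 and 5]{HKMP} from computations in four types of rings, and the sign of the determinant requires a separate arithmetic analysis. We identify the determinant with a resultant. This gives the sign at once and needs no division into types.
\item For determinant $2$, we blow down the divisor of $\bv_{2n+1}$. The resulting orbifold is a torus quotient of $(S^3)^n$, and conjugating some of the factors leads to a standard model in one step. This replaces the coordinate changes in \cite[Section 7]{HKMP} and the deformation of fans in its appendix.
\item The projective examples turn out to be iterated blow-ups of projective bundles. This replaces the case-by-case verification of support functions in \cite[Section 8]{HKMP}.
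\item In the classification of fans, a congruence replaces an induction on $n$.
\end{itemize}

Several ideas are kept from \cite{HKMP}: the equations of Lemma~\ref{lemm:minors} and the four types, the recognition of one cohomology class by its annihilator, and the use of two charts, partial complex conjugation and an isotopy. Section~\ref{sec:type0} is a condensed form of the argument given there. A scheme similar to that of Section~\ref{sec:type2}, in which a diffeomorphism is adjusted near the center of a birational modification, is used by Choi \cite{Choi} for flips of Bott manifolds.

After the preliminaries in Section~\ref{sec:prelim}, we list the possible fans in Section~\ref{sec:fans} and recover the determinant from cohomology in Section~\ref{sec:coh}. Sections~\ref{sec:type0} and~\ref{sec:type2} construct the diffeomorphisms and finish the proof of Theorem~\ref{theo:1}. Section~\ref{sec:proj} finishes that of Theorem~\ref{theo:2}. Cohomology always has coefficients in $\Z$.

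\section{Preliminaries}\label{sec:prelim}

We list the general facts that will be used. Those on toric varieties can be found in \cite{CLS}, \cite{Fulton}.

\medskip
\noindent\textbf{Toric manifolds and fans.}
Toric manifolds correspond to complete nonsingular fans. Two of them are isomorphic as varieties exactly when their fans are isomorphic, since the acting torus is a maximal torus of the automorphism group, which is a linear algebraic group \cite{Dem70}.

Let $X$ have edge vectors $\bv_1,\dots,\bv_m$ and underlying simplicial complex $\cK$ on $[m]$; we say that its fan is \emph{over} $\cK$. The faces of $X/(S^1)^n$ are dual to the simplices of $\cK$, and if $X$ is projective, the moment map identifies $X/(S^1)^n$ with a simple polytope. Hence a toric manifold over $\vt(I^n)$ has a fan over $\Cn$, and the converse holds for projective ones.

If $X$ is projective, there is a function $\psi\colon\R^n\to\R$, linear on each cone, such that
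\begin{equation}\label{eq:convex}
\psi(\bv_i)+\psi(\bv_j)>\psi(\bv_i+\bv_j)\qquad\text{whenever }\{i,j\}\notin\cK .
\end{equation}
The star subdivision of a nonsingular cone at the sum of its edge vectors is a blow-up, so it preserves projectivity.

\medskip
\noindent\textbf{Quotient construction and cohomology.}
We have $X=U/G$. Here $U$ is the set of $z\in\C^m$ with $\{i\mid z_i=0\}\in\cK$, and $G$, which acts freely, is the kernel of the homomorphism $(\C^*)^m\to(\C^*)^n$ with exponent matrix $(\bv_1,\dots,\bv_m)$. By the Danilov--Jurkiewicz theorem, $H^*(X)$ has generators $\mu_1,\dots,\mu_m$ of degree two and defining relations $\sum_i\mu_i\bv_i=0$ and $\prod_{i\in I}\mu_i=0$ for $I\notin\cK$.

\medskip
\noindent\textbf{Resultants.}
Let $f=(f_1,\dots,f_n)^T$ be a system of homogeneous polynomials of positive degrees in $\C[x_1,\dots,x_n]$. Its classical resultant $\Res(f)\in\C$ has the following properties; see \cite{Jou}, \cite{Dem12}, and for the last one also \cite{CMW}.
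\begin{enumerate}
\item[(R1)] $\Res(f)=0$ if and only if the $f_i$ have a common zero in $\CP^{n-1}$.
\item[(R2)] $\Res$ is multiplicative in each argument. For linear forms it is the determinant of the coefficient matrix.
\item[(R3)] If all $f_i$ are quadratic and $P,Q\in\GL_n(\C)$, then
\[
\Res(P\circ f\circ Q)=(\det P)^{2^{n-1}}(\det Q)^{2^n}\Res(f).
\]
\end{enumerate}

\section{Classification of fans}\label{sec:fans}

Consider a complete nonsingular fan over $\Cn$ with pair $(A,\bb)$ as in \eqref{eq:Ab}, and put $q=\det A$. We choose coordinates in which $\bv_i=-\be_i$ for $i\in[n]$. Then $\bv_{n+i}$ is the $i$th column $\ba_i$ of $A=(a_{ij})$, and $\bv_{2n+1}=\bb$. Write $\one=(1,\dots,1)^T$.

\begin{lemm}\label{lemm:minors}
Every proper principal minor of $A$ is $1$. Replacing any one column of $A$ by $\bb$ gives a matrix of determinant $1$. Consequently
\begin{equation}\label{eq:sum}
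\ba_1+\dots+\ba_n=q\bb .
\end{equation}
\end{lemm}

\begin{proof}
Adjacent maximal cones lie on opposite sides of their common wall. So the determinant $\pm1$ of the edge vectors changes sign when we cross a wall by exchanging one vector. Start from $(-\be_1,\dots,-\be_n)$ and exchange $-\be_i$ for $\ba_i$ for all $i$ in a proper subset $I$ of $[n]$. The determinant becomes $(-1)^{n-|I|}$, which says that the principal minor on $I$ is $1$. If $I=[n]\setminus\{k\}$, a further exchange of $-\be_k$ for $\bb$ gives determinant $1$. Thus $\adj(A)\bb=\one$, and multiplying by $A$ gives \eqref{eq:sum}.
\end{proof}

Let $A(a_1,\dots,a_n)$ be the matrix with columns $\ba_i=\be_i+a_{i+1}\be_{i+1}$. Whenever such a matrix is in use, indices in $[n]$ are read modulo $n$. We have
\begin{equation}\label{eq:det}
\det A(a_1,\dots,a_n)=1-\prod_{i=1}^n(-a_i).
\end{equation}

\begin{prop}\label{prop:types}
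After a permutation of $[n]$, the pair $(A,\bb)$ has one of the following forms.

\smallskip
\noindent\textbf{Type 0} $(q=0)$. $A=A(-1,\dots,-1)$ and $\sum_ib_i=1$.

\noindent\textbf{Type 1} $(q=1)$. $A$ is unipotent lower triangular and $\bb=A\one$.

\noindent\textbf{Type 2} $(q=2)$. $A=A(a_1,\dots,a_n)$ and $\bb=\frac12A\one$, where $a_i=\pm1$ and an odd number of the $a_i$ equal $1$.

\noindent\textbf{Type 3} $(q\ne0,1,2)$. $A=A(q-1,-1,\dots,-1)$ and $\bb=\be_1$.
\end{prop}

\begin{proof}
We first reprove a lemma of Masuda and Panov \cite[Lemma 3.3]{MP}. Draw an arrow $j\to i$ whenever $i\ne j$ and $a_{ij}\ne0$. If there is no directed cycle, a reordering makes $A$ lower triangular, and we are in Type 1. Otherwise take a shortest directed cycle. There are no other arrows between its vertices, so the principal minor on these vertices is $1$ plus a nonzero term. By Lemma~\ref{lemm:minors} the cycle passes through all of $[n]$. Hence we may assume $A=A(a_1,\dots,a_n)$ with $q\ne1$, and \eqref{eq:sum} and \eqref{eq:det} become
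\begin{equation}\label{eq:cong}
a_i=qb_i-1,\qquad \prod_{i=1}^n(-a_i)=1-q .
\end{equation}
If $q=0$, then all $a_i=-1$ and $\sum_ib_i=\det(\ba_1,\dots,\ba_{n-1},\bb)=1$. If $q=2$, the second equation gives Type 2.

If $q<0$, we claim that all $a_i$ are negative. For $j\in[n]$ write $\bv_j=\sum_ir_i\ba_i$, and let $r_k$ be the smallest coefficient. By \eqref{eq:sum},
\[
\bv_j=\sum_{i\ne k}(r_i-r_k)\ba_i+r_kq\,\bb .
\]
If $r_k\le0$, this puts $\bv_j$ in a cone of the fan of which it is not an edge vector, which is impossible. So all $r_i$ are positive. For $i\ne j$, the $i$th coordinate of $\bv_j$ is $r_i+a_ir_{i-1}=0$, whence $a_i<0$. As $j$ is arbitrary, the claim follows.

Now let $q\ge3$ or $q<0$. The first equation of \eqref{eq:cong}, with the claim when $q<0$, shows that each $a_i\ne-1$ satisfies $|a_i|\ge|q-1|$. But $\prod_i|a_i|=|q-1|\ge2$. So exactly one $a_i$ differs from $-1$, and after a rotation it is $a_1$. Then \eqref{eq:cong} gives $a_1=q-1$ and $\bb=\be_1$.
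\end{proof}

The next proposition realizes all these pairs, except those of Type 2 in which at least three $a_i$ equal $1$. These are treated in Section~\ref{sec:proj}.

\begin{prop}\label{prop:models}
Let $(A,\bb)$ be a pair in the above list which is of Type~$1$ or has $a_2=\dots=a_n=-1$. Then it comes from a projective toric manifold over $\vt(I^n)$.
\end{prop}

\begin{proof}
In Type 1, the vectors $\bv_1,\dots,\bv_{2n}$ define a Bott manifold, that is, an iterated $\CP^1$-bundle \cite{GK}. Adding $\bb$ blows it up at a fixed point.

In the other cases $\ba_1,\dots,\ba_{n-1},\bv_1$ is a basis of $\Z^n$, and one of the following holds:
\[
\bv_1+\bb=0\ \text{ and }\ \sum_i\ba_i=q\bb;\qquad\quad
\sum_i\ba_i=0\ \text{ and }\ \bv_1+\bb\in\sum_i\Z\ba_i .
\]
So $\ba_1,\dots,\ba_n,\bv_1,\bb$ are the edge vectors of a $\CP^1$-bundle over $\CP^{n-1}$ or of a $\CP^{n-1}$-bundle over $\CP^1$, respectively \cite[Section 7.3]{CLS}. This variety is projective, and its minimal non-faces are $\{1,2n+1\}$ and $\{n+1,\dots,2n\}$.

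Since $\bv_{k+1}=\bv_k+\ba_k$ for $k<n$, we can introduce $\bv_2,\dots,\bv_n$ in turn by blowing up along the edges $E=\{k,n+k\}$, $k=1,\dots,n-1$. After such a subdivision, the non-faces are the sets containing $E$, an old non-face $F$, or one of the sets $\{k+1\}\cup(F\setminus E)$. By induction, once $\bv_k$ is present the non-faces are the sets containing one of
\[
\{i,n+i\}\ (i<k),\quad \{i,2n+1\}\ (i\le k),\quad \{n+1,\dots,2n\},\quad \{k\}\cup\{n+k,\dots,2n\}.
\]
For $k<n$ the set $\{k,n+k\}$ is therefore an edge, as required, and for $k=n$ the complex is $\Cn$.
\end{proof}

\section{Cohomology rings and the determinant}\label{sec:coh}

From the previous section we need only Lemma~\ref{lemm:minors}. Let $X$ be a toric manifold over $\vt(I^n)$. Put $x_i=\mu_{n+i}$, $x=\mu_{2n+1}$ and $\ell_i=\sum_ja_{ij}x_j$. Then $\mu_i=\ell_i+b_ix$ for $i\in[n]$, and
\[
H^*(X)=\Z[x_1,\dots,x_n,x]\big/\big(x_i\mu_i,\ x\mu_i\ (i\in[n]),\ x_1\cdots x_n\big).
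\]
Hence
\[
H^*(X)/(x)=\Z[x_1,\dots,x_n]/(f_1,\dots,f_n,\ x_1\cdots x_n),\qquad f_i=x_i\ell_i .
\]
Since $n\ge3$, the group $\Lambda$ of quadratic forms that vanish in this quotient is generated by $f_1,\dots,f_n$. They are a basis of $\Lambda$, because $x_i^2$ occurs in $f_i$ and in no other $f_j$.

\begin{lemm}\label{lemm:res}
$\Res(f_1,\dots,f_n)=\det A$.
\end{lemm}

\begin{proof}
By (R2), the resultant is the product of the $2^n$ determinants obtained by choosing one of $x_i$, $\ell_i$ for each $i$. These are the principal minors of $A$, the empty one included. All the proper ones equal $1$.
\end{proof}

The classes $\mu_1,\dots,\mu_n$ are linearly independent, as $(A,\bb)$ has rank $n$. So $x$ annihilates a subgroup of rank $n$ in $H^2(X)$.

\begin{lemm}\label{lemm:ann}
Suppose $\det A\ne0$. If $\alpha\in H^2(X)$ annihilates a subgroup of rank $n$ in $H^2(X)$, then $\alpha\in\Z x$.
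\end{lemm}

\begin{proof}
Otherwise $\alpha$ reduces modulo $x$ to a nonzero linear form $\bar\alpha$. The subgroup reduces to one of rank at least $n-1\ge2$, so $\Lambda$ contains two linearly independent multiples of $\bar\alpha$. Extend them to a basis of $\Lambda\otimes\Q$ by forms $g_3,\dots,g_n$. The $n-1$ forms $\bar\alpha,g_3,\dots,g_n$ have a common zero in $\CP^{n-1}$, and all $f_i$ vanish there. This contradicts (R1) and Lemma~\ref{lemm:res}.
\end{proof}

\begin{prop}\label{prop:inv}
Toric manifolds $X$, $X'$ over $\vt(I^n)$ with isomorphic graded cohomology rings have the same determinant.
\end{prop}

\begin{proof}
There is nothing to prove if both determinants vanish, so assume $\det A_X\ne0$. We mark the objects belonging to $X'$ with a prime. By Lemma~\ref{lemm:ann}, an isomorphism $H^*(X')\to H^*(X)$ sends the primitive class $x'$ to $\pm x$. It therefore induces an isomorphism $H^*(X')/(x')\to H^*(X)/(x)$, given by a substitution $Q\in\GL_n(\Z)$ which carries $\Lambda'$ onto $\Lambda$. Comparing bases of $\Lambda$, we get $f=P\circ f'\circ Q$ with $P\in\GL_n(\Z)$. Both exponents in (R3) are even, so $\Res(f)=\Res(f')$. Now apply Lemma~\ref{lemm:res}.
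\end{proof}

\section{Smooth classification in Type 0}\label{sec:type0}

\begin{prop}\label{prop:type0}
Any two toric manifolds of Type $0$ are diffeomorphic.
\end{prop}

We begin with two charts, which will also serve in Type 2. Let $A=A(a_1,\dots,a_n)$. In the quotient construction, $U$ consists of the points $(z,w,u)\in\C^n\times\C^n\times\C$ with $w\ne0$, $(z_i,w_i)\ne0$ and $(z_i,u)\ne0$ for all $i$. An element $(h_1,\dots,h_n,h)$ of $G\cong(\C^*)^{n+1}$ acts by
\begin{equation}\label{eq:action}
z_i\mapsto h_ih_{i-1}^{a_i}h^{b_i}z_i,\qquad w_i\mapsto h_iw_i,\qquad u\mapsto hu .
\end{equation}
The open sets $X^-=\{u\ne0\}$ and $X^+=\{z_1\cdots z_n\ne0\}$ cover $X$. On $X^-$ we normalize $u=1$ and obtain
\[
X^-=V/(\C^*)^n,\qquad V=\{(z,w)\mid w\ne0,\ (z_i,w_i)\ne0\text{ for all }i\}.
\]
This quotient does not involve $\bb$. By Lemma~\ref{lemm:minors}, the map $(A,\bb)\colon\Z^{n+1}\to\Z^n$ is onto, with kernel generated by $(1,\dots,1,-q)$. So on $X^+$ we can normalize $z=\one$ and obtain
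\[
X^+=\big((\C^n\setminus0)\times\C\big)\big/\big((w,u)\sim(tw,t^{-q}u),\ t\in\C^*\big).
\]
This is a line bundle over $\CP^{n-1}$ which depends only on $q$. Its zero section is $D=X\setminus X^-$. For $u\ne0$, the charts are glued by
\begin{equation}\label{eq:glue}
X^+\ni[w,u]\longmapsto[(u^{-b_1},\dots,u^{-b_n}),w]\in X^- .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:type0}]
Let $X$ and $X'$ be of Type 0, with vectors $\bb$ and $\bb'$. Rotating $\bb$ by one step does not change $X$, and it changes $\sum_iib_i$ by $\sum_ib_i=1$ modulo $n$. So we may assume $\sum_ii(b_i-b_i')\equiv0\pmod n$. Since $\sum_i(b_i-b_i')=0$, there are integers $k_i$, indexed modulo $n$, with $k_i-k_{i-1}=b_i-b_i'$. Then $\sum_ik_i\equiv-\sum_ii(k_i-k_{i-1})\equiv0\pmod n$. After subtracting a constant from all $k_i$, we have $\sum_ik_i=0$.

The manifolds $X$ and $X'$ have the same charts $X^-$ and $X^+=\CP^{n-1}\times\C$. Acting on \eqref{eq:glue} by $h_i=u^{k_i}$, we see that the identity of $X^-$ is expressed in the charts $\CP^{n-1}\times\C$ by
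\[
([w],u)\mapsto([g(u)w],u),\qquad g(u)=\diag(u^{k_1},\dots,u^{k_n})\in\SL_n(\C)\quad(u\neq0).
\]
As $\SL_n(\C)$ is simply connected, there is a smooth map $\tilde g\colon\C\to\SL_n(\C)$ equal to $g$ on $|u|\ge1$. The map $([w],u)\mapsto([\tilde g(u)w],u)$ on $X^+$ and the identity outside the compact set $\CP^{n-1}\times\{|u|\le1\}$ together form a diffeomorphism $X\to X'$.
\end{proof}

\section{Smooth classification in Type 2}\label{sec:type2}

\begin{prop}\label{prop:type2}
Any two toric manifolds of Type $2$ are diffeomorphic.
\end{prop}

Throughout this section $a_i=\pm1$, and an odd number of the $a_i$ equal $1$. We first present $X^-$ as a quotient by a compact torus. Such presentations are standard (cf.\ \cite{PU}), and here the following observation suffices.

\begin{lemm}\label{lemm:cyclic}
Let $\phi_1,\dots,\phi_n\colon\R\to\R$ be continuous functions such that each $a_i\phi_i$ is nonincreasing. Then the system $r_i=\phi_i(r_{i-1})$, $i\in\Z/n$, has a unique solution. If the $\phi_i$ are smooth functions of their argument and of some parameters, the solution is smooth in the parameters.
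\end{lemm}

\begin{proof}
The system reduces to $r_n-\phi(r_n)=0$, where $\phi=\phi_n\circ\dots\circ\phi_1$. By the parity assumption $\phi$ is nonincreasing, so $r-\phi(r)$ increases strictly from $-\infty$ to $\infty$. In the smooth case its derivative is at least $1$, and the implicit function theorem applies.
\end{proof}

Round off the corners of the square $[-1,1]^2$ smoothly, convexly and symmetrically, leaving the middle half of each side unchanged. Let $\nu$ be the norm on $\R^2$ with this unit ball. Then $\nu(|\zeta|,|\omega|)$ is a smooth function on $\C^2\setminus0$, it is nondecreasing in $|\zeta|$, and $\nu(1,r)=1$ for $0\le r\le1/2$. Put
\[
M=\{(z,w)\in V\mid \nu(|z_i|,|w_i|)=1\text{ for all }i\}.
\]
This is an open subset of a product of $n$ three-spheres, and it does not depend on the $a_i$.

\begin{lemm}\label{lemm:slice}
The inclusion $M\subset V$ induces a diffeomorphism $M/(S^1)^n\to X^-$.
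\end{lemm}

\begin{proof}
By \eqref{eq:action}, the element $(e^{r_1},\dots,e^{r_n})$ moves $(z,w)\in V$ into $M$ exactly when
\[
r_i=-\log\nu\big(e^{a_ir_{i-1}}|z_i|,|w_i|\big)\qquad\text{for all }i.
\]
By Lemma~\ref{lemm:cyclic} there is a unique solution, and it is smooth in $(z,w)$. Thus the action map $(\R_{>0})^n\times M\to V$ is a diffeomorphism, which gives the lemma.
\end{proof}

Let $B=\{[w,u]\in X^+\mid \|w\|^2|u|\le1/4\}$, a closed disk bundle around $D$. Normalizing $u=1$, we have
\begin{equation}\label{eq:B}
B\setminus D=\{w\in\C^n\mid 0<\|w\|\le1/2\}/\{\pm1\}.
\end{equation}
By \eqref{eq:glue}, the point $\pm w$ is represented in $V$ by $(\one,w)$. Our choice of $\nu$ ensures that this representative lies in $M$.

\begin{proof}[Proof of Proposition~\ref{prop:type2}]
Let $X$ be of Type 2. Since $\prod_ia_i=(-1)^{n-1}$, there are signs $\varepsilon_i$, indexed modulo $n$, such that the sequence $a_i'=\varepsilon_{i-1}\varepsilon_ia_i$ is $(1,-1,\dots,-1)$. Changing $\varepsilon_1$ turns this sequence into its rotation $(-1,1,-1,\dots,-1)$. Allowing either sequence, we may therefore assume $\prod_i\varepsilon_i=1$. Let $X'$ be the toric manifold with sequence $(a_i')$, which exists by Proposition~\ref{prop:models}. Up to isomorphism it is independent of $X$, so it is enough to show that $X$ is diffeomorphic to $X'$.

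Consider the involution of $M$ which replaces $(z_i,w_i)$ by $(\bar z_i,\bar w_i)$ whenever $\varepsilon_i=-1$. For $h_i\in S^1$ and $h_i'=h_i^{\varepsilon_i}$ we have
\[
(h_ih_{i-1}^{a_i})^{\varepsilon_i}=h_i'(h_{i-1}')^{a_i'}.
\]
So the involution carries the $(S^1)^n$-action for $X$ to the one for $X'$. By Lemma~\ref{lemm:slice} it induces a diffeomorphism $\kappa\colon X^-\to(X')^-$. In the coordinates \eqref{eq:B} on both sides, $\kappa$ is $\pm w\mapsto\pm Cw$, where $C$ conjugates an even number of coordinates. Hence $C\in\SO(2n)$.

Choose a smooth path $C_t$ in $\SO(2n)$, $0\le t\le1/2$, which is the identity near $t=0$ and equals $C$ near $t=1/2$. On $B\setminus D$, replace $\kappa$ by
\[
\pm w\longmapsto\pm C_{\|w\|}w .
\]
This map rotates each sphere $\|w\|=t$ and agrees with $\kappa$ near $\partial B$, so we again have a diffeomorphism $X^-\to(X')^-$. Near $D$ it is the identity of the common chart $X^+$. It therefore extends to a diffeomorphism $X\to X'$.
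\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
Every determinant occurs by Proposition~\ref{prop:models}. The implication $(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ is Proposition~\ref{prop:inv}. Finally, $(3)\Rightarrow(1)$ follows from Proposition~\ref{prop:types} for $q\ne0,1,2$, and from Propositions~\ref{prop:type0} and~\ref{prop:type2} for $q=0$ and $q=2$.
\end{proof}

\section{Projectivity}\label{sec:proj}

It remains to deal with the pairs not covered by Proposition~\ref{prop:models}.

\begin{prop}\label{prop:nonproj}
Every pair of Type $2$ comes from a toric manifold over $\vt(I^n)$. This manifold is not projective if more than one $a_i$ equals $1$.
\end{prop}

\begin{proof}
\emph{The fan.} Write $r^\pm=\max(\pm r,0)$ and define $\Phi\colon\R^n\to\R^n$ by $\Phi(r)=\sum_i(r_i^+\ba_i+r_i^-\bv_i)$. The equation $\Phi(r)=p$ reads $r_i=p_i-a_ir_{i-1}^+$, so $\Phi$ is bijective by Lemma~\ref{lemm:cyclic}. Since $\Phi$ is linear on each orthant, the images of the orthants and their faces form a complete simplicial fan. Its star subdivision at $\bb=\frac12\sum_i\ba_i\in\Z^n$ is a complete fan over $\Cn$. Up to sign, the determinants of the maximal cones are the proper principal minors of $A$ and $\frac12\det A$, and all of these equal $1$. So we obtain a toric manifold $X$.

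\emph{The orbit space.} Identify the arc $\{\nu=1\}\cap\R_{\ge0}^2$ with $[0,1]$ in such a way that $(1,r)$ corresponds to $r^2$ for $r\le1/2$. By Lemma~\ref{lemm:slice} and \eqref{eq:B}, the orbit space of $X\setminus\Int B$ is $\{t\in[0,1]^n\mid\sum_it_i\ge1/4\}$, which is $\vt(I^n)$. The orbit space of $B$ is the product of a simplex and an interval, with coordinates $|w_i|^2/\|w\|^2$ and $\|w\|^2|u|$. It is attached as a collar to the facet $\sum_it_i=1/4$. Hence $X$ is over $\vt(I^n)$.

\emph{Non-projectivity.} Suppose that more than one $a_i$ equals $1$ and that $\psi$ is as in \eqref{eq:convex}. We have $\bv_{i-1}+\ba_{i-1}=a_i\be_i$. If $a_i=-1$, this vector is $\bv_i$. If $a_i=1$, let $j$ be the next index in cyclic order with $a_j=1$. Then $\be_i=\ba_i+\dots+\ba_{j-1}+\bv_j$, and the summands span a cone of the fan because $j\ne i$. Therefore
\[
\psi(\bv_{i-1})+\psi(\ba_{i-1})>
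\begin{cases}
\psi(\bv_i)&\text{if }a_i=-1,\\
\psi(\ba_i)+\dots+\psi(\ba_{j-1})+\psi(\bv_j)&\text{if }a_i=1.
\end{cases}
\]
Summing over $i$ gives $\sum_{k=1}^n(\psi(\bv_k)+\psi(\ba_k))$ on both sides, a contradiction.
\end{proof}

\begin{rema*}
The bijectivity of $\Phi$ is also a special case of the partition theorem of Samelson, Thrall and Wesler \cite{STW}. For $n=3$ the final summation is the classical argument for Oda's $3$-fold; cf.\ \cite[Section 3.4]{Fulton}.
\end{rema*}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
By Propositions~\ref{prop:types}, \ref{prop:models} and~\ref{prop:nonproj}, the toric manifolds over $\vt(I^n)$ are exactly those given by the pairs of Types 0 to 3. The non-projective ones are exactly those of Type 2 with more than one $a_i$ equal to $1$. The sequences with a single $1$ form one rotation class, which gives the assertions on projectivity.

The vertex $2n+1$ is the only one lying in more than two minimal non-faces of $\Cn$, and $\{n+1,\dots,2n\}$ is the only minimal non-face with more than two elements. So an automorphism of $\Cn$ fixes $2n+1$ and has the form $i\mapsto\sigma(i)$, $n+i\mapsto n+\sigma(i)$ for a permutation $\sigma$ of $[n]$. Two pairs thus give isomorphic varieties if and only if they differ by a simultaneous permutation of the rows and columns of $A$ and the entries of $\bb$. This proves (1) and (3). In Types 0 and 2 the permutation must preserve the directed cycle $1\to2\to\dots\to n\to1$ of nonzero off-diagonal entries of $A$, so it is a rotation. This proves (2) and (4).
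\end{proof}

\end{document}
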